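\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm{e}_1}
\newcommand{\ps}{{p^\star}}
\newcommand{\ph}{{p^\#}}

\title[The Sobolev--Escobar bridge via Brunn--Minkowski]
{The bridge between Sobolev and Escobar inequalities\\ via Brunn--Minkowski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggi and Neumayer used mass transportation to determine the minimizers of the
$p$-Dirichlet energy on a half-space under critical volume and trace constraints.
We give a short proof of their result for all $1<p<n$. The Brunn--Minkowski
inequality compares each superlevel set with a spherical cap whose contact angle
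depends on the level, and two applications of H\"older's inequality yield the sharp
bound. Uniqueness reduces to the system $\Delta\psi=n$, $|\nabla\psi|^2=2\psi$, and
does not require the equality cases of any geometric inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A variational problem on the half-space}
The purpose of this paper is to give an elementary solution of the problem that
connects the sharp \emph{Sobolev inequality} \cite{Aubin,Talenti} with the sharp
\emph{Escobar inequality} \cite{Escobar,Nazaret},
\[
\|\nabla u\|_{L^p(\R^n)}\ge S\,\|u\|_{L^\ps(\R^n)}\,,\qquad
\|\nabla u\|_{L^p(H)}\ge E\,\|u\|_{L^\ph(\pa H)}\,.
\]
Throughout, $n\ge2$, $1<p<n$, $H=\{x_1>0\}$, and
\[
q=\frac p{p-1}\,,\qquad \ps=\frac{np}{n-p}\,,\qquad
\ph=\frac{(n-1)p}{n-p}=\Big(1-\frac1n\Big)\ps=1+\frac{\ps}q\,.
\]
Let $X$ be the space of those $u\in L^\ps(H)$ with $\nabla u\in L^p(H)$ and with
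trace in $L^\ph(\pa H)$. The problem in question is
\begin{equation}\label{Phi}
\Phi(T)=\inf\Big\{\|\nabla u\|_{L^p(H)}:\ u\in X\,,\ \|u\|_{L^\ps(H)}=1\,,\
\|u\|_{L^\ph(\pa H)}=T\Big\}\,,\qquad T\ge0\,.
\end{equation}
The three norms in \eqref{Phi} are preserved by the dilations
$u\mapsto\alpha^{n/\ps}u(\alpha\,\cdot)$, $\alpha>0$, by translations orthogonal to
$\ee$, and by $u\mapsto-u$. Compositions of these maps will be called
\emph{symmetries}.

\subsection{What is known about $\Phi(T)$}
Carlen and Loss \cite{CL} solved \eqref{Phi} for $p=2$, using conformal invariance.
The general case is due to Maggi and Neumayer \cite{MN}, who built on the mass
transportation arguments of Cordero-Erausquin, Nazaret and Villani \cite{CNV} and of
Nazaret \cite{Nazaret}. Their proof uses the Brenier--McCann theorem, the almost
everywhere Monge--Amp\`ere equation, and an integration by parts against a gradient
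of bounded variation. For uniqueness, this integration by parts has to be extended
to arbitrary competitors by a double approximation, and the transport map has to be
shown affine by the argument of \cite[Proposition 6]{CNV}. Transport maps are also
the tool in the recent stability theorem \cite{Neumayer} and in the classifications
of extremals on cones \cite{OS,ZZZ}.

Sharp Sobolev inequalities were derived from the Brunn--Minkowski inequality by
Bobkov and Ledoux \cite{BL}, and sharp trace inequalities in \cite{BCFGG,Zugmeyer}.
These works go through the Borell--Brascamp--Lieb inequality and infimal convolution.
The classification of the extremals of \cite{Zugmeyer} in \cite{ZZZ} returns to mass
transportation.

\subsection{Main results}
The minimizers are built from the functions
\[
U_S=(1+|x|^q)^{(p-n)/p}\,,\qquad U_E=|x|^{(p-n)/(p-1)}\,,\qquad
U_{BE}=(|x|^q-1)^{(p-n)/p}\,.
\]
Translating them by $\tau\,\ee$, restricting to $H$, and normalizing in $L^\ps(H)$,
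we obtain the families
\[
U_{S,\tau}\quad(\tau\in\R)\,,\qquad U_{E,\tau}\quad(\tau<0)\,,\qquad
U_{BE,\tau}\quad(\tau<-1)\,.
\]
We write $T_S(\tau)$, $T_E$, $T_{BE}(\tau)$ for their $L^\ph(\pa H)$-norms, and set
$T_0=T_S(0)$. The number $T_E$ does not depend on $\tau$, because the $U_{E,\tau}$
are dilations of one another. We prove the following two theorems, which together
form the main result of \cite{MN}.

\begin{theorem}[Minimizers]\label{thm main}
For every $T>0$ the infimum \eqref{Phi} is attained, and the minimizer is unique up
to symmetries. It is identified as follows.
\begin{enumerate}
\item[(i)] $T_S$ is a strictly decreasing bijection from $\R$ onto $(0,T_E)$, so that
$T_0<T_E$. For $T=T_S(\tau)$ the minimizer is $U_{S,\tau}$.
\item[(ii)] For $T=T_E$ the minimizer is $U_{E,\tau}$, with any $\tau<0$.
\item[(iii)] $T_{BE}$ is a strictly increasing bijection from $(-\infty,-1)$ onto
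$(T_E,\infty)$. For $T=T_{BE}(\tau)$ the minimizer is $U_{BE,\tau}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shape of $\Phi$]\label{thm shape}
We have $\Phi\in C^1(0,\infty)$, $\Phi(0)=S$ and $\Phi(T_0)=2^{-1/n}S$. The function
$\Phi$ is strictly decreasing on $(0,T_0)$, strictly increasing and strictly convex
on $(T_0,\infty)$, and strictly concave on $(0,T_*)$ for some $T_*\in(0,T_0)$.
Finally, $\Phi(T)-T^\ph/\ph\to0$ as $T\to\infty$.
\end{theorem}

Apart from basic calculus in Sobolev spaces, the proof uses two classical facts. The
first is the \emph{Brunn--Minkowski inequality} \cite{Gardner}: for non-empty bounded
open sets $A,B\subset\R^n$,
\begin{equation}\label{BM}
|A+B|^{1/n}\ge|A|^{1/n}+|B|^{1/n}\,.
\end{equation}
We do not need its equality cases. The second is \emph{Weyl's lemma}: a distribution
with zero Laplacian is a smooth function. The identity
$S=\|\nabla U_S\|_{L^p(\R^n)}/\|U_S\|_{L^\ps(\R^n)}$ of \cite{Aubin,Talenti} serves
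only to express a value of $\Phi$ in terms of $S$.

\subsection{Organization of the paper}
Section \ref{sec BM} proves a sharp inequality for each member of a one-parameter
family of functions, together with uniqueness. Section \ref{sec Phi} shows that this
family reaches every $T>0$ exactly once, and deduces both theorems. Appendix
\ref{app} contains the short derivation from \eqref{BM} of the isoperimetric
inequality that we use.

\section{Brunn--Minkowski argument}\label{sec BM}

Inequality \eqref{main ineq} below is the one found in \cite[Corollary 3.1]{MN}; what
differs is its proof. Applying an isoperimetric inequality to each superlevel set is
the classical approach of \cite{Aubin,Talenti}. It was adapted to spherical caps with
a fixed contact angle in \cite{LXZ}. The superlevel sets of our minimizers are
concentric caps, whose contact angle changes with the level, so we use a different
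isoperimetric inequality at each level. The cap is selected by matching
$L^\ps$-masses. This matching and the last use of H\"older's inequality are
one-dimensional counterparts of steps in \cite{CNV}; see \cite{CFMP} for the radial
case. The uniqueness proof ends with a computation familiar from Weinberger's note
\cite{Weinberger}.

We first merge the three families into one. For $t\in\R$ let
$d=\max\{-t,0\}$ be the distance from $t\,\ee$ to $H$, and set
\begin{equation}\label{def g}
g_t(x)=V(|x-t\,\ee|)\,,\qquad V(r)=c_t\,(1+r^q-d^q)^{(p-n)/p}\quad(r\ge d)\,,
\end{equation}
where $c_t>0$ is chosen so that $\|g_t\|_{L^\ps(H)}=1$. Define
\[
T_t=\|g_t\|_{L^\ph(\pa H)}\,,\quad G_t=\|\nabla g_t\|_{L^p(H)}\,,\quad
Y_t^q=\int_Hg_t^\ps\,|x-t\,\ee|^q\,,\quad M_t=\int_Hg_t^\ph\,.
\]
For $t=0$ this agrees with the earlier definition of $T_0$. Since $q(n-1)>n$, these
quantities are finite, and they are continuous in $t$ by dominated convergence. In the
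rest of this section $t$ is fixed and we drop it as a subscript.

Differentiating \eqref{def g} we find, for a constant $\kappa>0$,
\begin{equation}\label{ode}
-V'(r)=\kappa\,r^{q-1}\,V(r)^{\ps/p}\,,\qquad\mbox{and hence}\qquad
G^p=\kappa^p\,Y^q\,.
\end{equation}
In particular $\int_Hg^{\ph-1}|\nabla g|\,|x-t\,\ee|=\kappa\,Y^q=YG$. Apply the
divergence theorem to $g^\ph\,(x-t\,\ee)$ on $H\cap B_L$. The flux through $\pa B_L$
is $O(L^{n-q(n-1)})$, so letting $L\to\infty$ gives
\begin{equation}\label{identity}
n\,M=\ph\,Y\,G+t\,T^\ph\,.
\end{equation}

The superlevel sets of $g$ are the caps
\[
K_r=H\cap B_r(t\,\ee)\,,\qquad r>d\,.
\]
They are extremal for the following form of the isoperimetric inequality of
capillarity theory (compare \cite[Chapters 19 and 20]{MaggiBook}), which is proved in
Appendix \ref{app}.

\begin{lemma}\label{lem iso}
If $r>d$ and $w\in W^{1,1}(H)$ is non-negative, then
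\begin{equation}\label{iso}
n\,|K_r|^{1/n}\int_0^\infty|\{w>\sigma\}|^{1-1/n}\,d\sigma
\le r\int_H|\nabla w|+t\int_{\pa H}w\,.
\end{equation}
\end{lemma}

\begin{theorem}\label{thm ineq}
If $u\in X$ and $\|u\|_{L^\ps(H)}=1$, then
\begin{equation}\label{main ineq}
\ph\,Y\,G+t\,T^\ph\le\ph\,Y\,\|\nabla u\|_{L^p(H)}+t\int_{\pa H}|u|^\ph\,.
\end{equation}
In particular, $g$ is a minimizer in $\Phi(T)$.
\end{theorem}

\begin{proof}
We work with $f=|u|$, which has the same three norms as $u$.

\medskip

\noindent{\it Step 1: Parametrization by mass.}
For $\theta\in[0,1)$ define $R(\theta)\ge d$ by
$\int_{K_{R(\theta)}}g^\ps=\theta$, and let $\gamma=V\circ R$. Then $R$ is continuous
and strictly increasing, and
$\int_H\xi(|x-t\,\ee|)\,g^\ps=\int_0^1\xi(R)$ for every Borel function $\xi\ge0$.
Therefore
\begin{equation}\label{mass g}
|K_{R(\theta)}|=\int_0^\theta\gamma^{-\ps}\,,\qquad
M=\int_0^1\gamma^{-\ps/n}\,,\qquad Y^q=\int_0^1R^q\,.
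\end{equation}
Correspondingly, for $s\ge0$ and $\theta\in(0,1)$ let
\[
m(s)=\int_{\{f>s\}}f^\ps\,,\qquad \varphi(\theta)=\inf\{s>0:m(s)\le\theta\}\,.
\]
The function $m$ is right-continuous and non-increasing, with $m(0)=1$ and
$m(\infty)=0$. Thus $0<\varphi<\infty$, and
\begin{equation}\label{inverse}
s<\varphi(\theta)\quad\Longleftrightarrow\quad\theta<m(s)\,.
\end{equation}
It follows that $\int_{\{f>0\}}\xi(f)\,f^\ps=\int_0^1\xi(\varphi)$ for Borel
$\xi\ge0$, and in particular
\begin{equation}\label{mass f}
|\{f>s\}|=\int_0^{m(s)}\varphi^{-\ps}\qquad\forall s>0\,.
\end{equation}
Note that $m(s)<1$ for $s>0$. Otherwise the Sobolev function $\min\{f,s\}$ would take
only the values $0$ and $s$, and so be constant on $H$, against $\int_Hf^\ps=1$. We
can thus define $\rho=R(m(f))$ on $\{f>0\}$. As $m(\varphi(\theta))\le\theta$ by
\eqref{inverse},
\begin{equation}\label{moment}
\int_{\{f>0\}}f^\ps\rho^q=\int_0^1R(m(\varphi))^q\le\int_0^1R^q=Y^q\,.
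\end{equation}

\medskip

\noindent{\it Step 2: The inequality at one level.}
For $s>0$ consider the finite quantities
\[
A(s)=\int_{\{f>s\}}|\nabla f|\,,\qquad a(s)=\mathcal H^{n-1}(\pa H\cap\{f>s\})\,.
\]
Let $s$ be a differentiability point of the monotone function $A$. We apply
\eqref{iso} to $w=\min\{(f-s)_+/\delta,1\}$ and let $\delta\to0^+$, to get
\[
n\,|K_r|^{1/n}\,|\{f>s\}|^{1-1/n}\le-r\,A'(s)+t\,a(s)\qquad\forall r>d\,.
\]
Now choose $r=R(m(s))$. By \eqref{mass g}, \eqref{mass f} and H\"older's inequality,
for a.e. $s>0$,
\begin{equation}\label{level}
\begin{split}
n\int_0^{m(s)}\varphi^{-\ph}\gamma^{-\ps/n}
&\le n\,\Big(\int_0^{m(s)}\varphi^{-\ps}\Big)^{1-1/n}
\Big(\int_0^{m(s)}\gamma^{-\ps}\Big)^{1/n}\\
&\le-R(m(s))\,A'(s)+t\,a(s)\,.
\end{split}
\end{equation}
(If $m(s)=0$, then $f\le s$ and all the terms vanish.)

\medskip

\noindent{\it Step 3: Integration over the levels.}
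We integrate \eqref{level} against $\ph s^{\ph-1}\,ds$ on $(0,\infty)$. By
\eqref{inverse} and Fubini's theorem, the left-hand side becomes
\[
n\int_0^1\varphi^{-\ph}\,\gamma^{-\ps/n}\,\varphi^\ph=n\,M\,.
\]
On the right-hand side, $-A'$ is the density of the absolutely continuous part of the
image of the measure $|\nabla f|\,dx$ under $f$. Hence
\begin{equation}\label{chain}
\begin{split}
n\,M-t\int_{\pa H}f^\ph&\le\ph\int_{\{f>0\}}|\nabla f|\,f^{\ph-1}\rho\\
&\le\ph\,\|\nabla f\|_{L^p(H)}\Big(\int_{\{f>0\}}f^\ps\rho^q\Big)^{1/q}
\le\ph\,Y\,\|\nabla f\|_{L^p(H)}\,,
\end{split}
\end{equation}
where we used H\"older's inequality, $(\ph-1)q=\ps$, and \eqref{moment}. By
\eqref{identity}, this is \eqref{main ineq}.
\end{proof}

Since no approximation of $f$ was involved, we can read the equality conditions
directly from this proof.

\begin{theorem}\label{thm unique}
Every minimizer $u$ in $\Phi(T)$ is the image of $g$ under a symmetry.
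\end{theorem}

\begin{proof}
The function $f=|u|$ has the same three norms as $g$. Thus equality holds throughout
\eqref{chain}, and throughout \eqref{level} for a.e. $s>0$.

\medskip

\noindent{\it Step 1: $f=V(\rho)$ with $|\nabla\rho|=1$.}
Equality in the first line of \eqref{level} makes $\varphi/\gamma$ a.e. constant on
$(0,m(s))$, and so on $(0,1)$, since $m(s)\to1$ as $s\to0^+$. A dilation of $f$
multiplies $\varphi$ by $\alpha^{n/\ps}$, so we may assume that $\varphi=\gamma$ a.e.
Then $f<V(d)$ a.e., and $R(m(s))=V^{-1}(s)$ for $0<s<V(d)$. Setting $\rho=\infty$ on
$\{f=0\}$, we have $\rho=V^{-1}(f)>d$ a.e., and by \eqref{mass g} and \eqref{mass f}
\begin{equation}\label{volumes}
|\{\rho<r\}|=|K_r|\qquad\forall r>d\,.
\end{equation}
Equality in the second line of \eqref{chain} gives $|\nabla f|^p=C\,f^\ps\rho^q$ a.e.
on $\{f>0\}$ for a constant $C$, and, upon integration, $G^p=C\,Y^q$. By \eqref{ode},
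$C=\kappa^p$, that is,
\[
|\nabla f|=|V'(\rho)|\qquad\mbox{a.e. on $\{f>0\}$}\,.
\]
For $d<r_1<r_2<\infty$, the truncation $\max\{r_1,\min\{\rho,r_2\}\}$ is a Lipschitz,
piecewise $C^1$ function of $f$. By the chain rule its gradient has length
$1_{\{r_1<\rho<r_2\}}$ a.e., so it is $1$-Lipschitz on the convex set $H$. Let
$r_1\to d$ and $r_2\to\infty$. As $\rho$ is finite on a set of positive measure, we
find that $\rho:H\to[d,\infty)$ is $1$-Lipschitz, with $|\nabla\rho|=1$ a.e. In
particular $f$ is continuous and positive. The Sobolev function $u/f$ takes only the
values $\pm1$, so $u=f$ or $u=-f$.

\medskip

\noindent{\it Step 2: $\psi=\rho^2/2$ solves $\Delta\psi=n$.}
Let $\zeta\in C^\infty_c(H)$ and $N_\e=\|f+\e\zeta\|_{L^\ps(H)}$. By Theorem
\ref{thm ineq}, the function
\[
\e\mapsto\ph\,Y\,N_\e^{-1}\,\|\nabla(f+\e\zeta)\|_{L^p(H)}+t\,T^\ph N_\e^{-\ph}
\]
has a minimum at $\e=0$. Differentiating, we obtain in the weak sense
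\begin{equation}\label{EL}
-{\rm div}\,(|\nabla f|^{p-2}\nabla f)=\lambda\,f^{\ps-1}\,,\qquad
\lambda=G^{p-1}\big(G+t\,T^\ph/Y\big)\,.
\end{equation}
By Step 1 and \eqref{ode}, $-|\nabla f|^{p-2}\nabla f=\omega(\rho)\nabla\psi$, where
$\omega=\kappa^{p-1}V^{\ps/q}$ is positive and $C^1$ on $[d,\infty)$. Test \eqref{EL}
with the Lipschitz function $\zeta/\omega(\rho)$. Since
$\nabla\rho\cdot\nabla\psi=\rho$, we get, in the sense of distributions,
\[
\Delta\psi=k(\rho)\,,\qquad\mbox{where}\quad
k(r)=\frac{\lambda\,V(r)^{\ps-1}-r\,\omega'(r)}{\omega(r)}\,.
\]
The continuous function $k$ does not depend on the minimizer. For the minimizer $g$
we have $\rho=|x-t\,\ee|$, which takes all values in $(d,\infty)$, and
$\Delta\psi=n$. Hence $k\equiv n$.

\medskip

\noindent{\it Step 3: Conclusion.}
By Weyl's lemma applied to $\psi-|x|^2/2$, the function $\psi$ is smooth in $H$.
Moreover $|\nabla\psi|^2=2\psi$. Taking the Laplacian of this identity gives
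$|\nabla^2\psi|^2=n$, whence
\[
|\nabla^2\psi-{\rm Id}|^2=|\nabla^2\psi|^2-2\,\Delta\psi+n=0\,.
\]
So $\nabla\psi=x-z$ for some $z\in\R^n$, and $\rho=|\nabla\psi|=|x-z|$. By
\eqref{volumes}, $|H\cap B_r(z)|=|H\cap B_r(t\,\ee)|$ for all large $r$, which forces
$z_1=t$. Thus $f$ is a translation of $g$ orthogonal to $\ee$.
\end{proof}

\section{Study of $\Phi$}\label{sec Phi}

We now let $t$ vary. As in \cite{MN}, monotonicity in $t$ comes from uniqueness, and
convexity comes from reading \eqref{main ineq} as a family of supporting functions.

\begin{proposition}\label{prop T}
The map $t\mapsto T_t$ is a strictly decreasing homeomorphism from $\R$ onto
$(0,\infty)$, and $\ph G_t-T_t^\ph\to0$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
The map is continuous, so it suffices to prove that it is injective and to compute the
limits.

\medskip

\noindent{\it Step 1: Injectivity.}
Let $W_t(x)=1+|x-t\,\ee|^q-\max\{-t,0\}^q$. If $T_t=T_{t'}$, then by Theorems
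\ref{thm ineq} and \ref{thm unique} we have $W_{t'}(x)=C\,W_t(\alpha x-z)$ on $H$,
for some $C,\alpha>0$ and some $z$ with $z_1=0$. Comparing the infima over $H$ gives
$C=1$, and comparing the growth at infinity gives $\alpha=1$. Comparing the gradients
then gives $t'\ee=t\,\ee+z$, so $t'=t$.

\medskip

\noindent{\it Step 2: The limit $t\to+\infty$.}
For $t\ge0$ we have $g_t=c_t\,U_S(\cdot-t\,\ee)$, with $c_t$ decreasing in $t$. Hence
$T_t\to0$ by dominated convergence.

\medskip

\noindent{\it Step 3: The limit $t\to-\infty$.}
Integration along the lines parallel to $\ee$ gives
$T_t^\ph\le\ph\int_Hg_t^{\ph-1}|\nabla g_t|\le\ph G_t$. For $t<0$ we also have
$Y_t\ge|t|$, so \eqref{identity} yields
\[
0\le\ph G_t-T_t^\ph\le n\,M_t/|t|\,.
\]
It is therefore enough to show that $G_t\to\infty$ and $M_t/|t|\to0$. Let
\[
b=1-|t|^{-q}\,,\qquad D_b(y)=|y+\ee|^q-b\,,\qquad I_b=\int_HD_b^{-n}\,.
\]
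Since $D_1(y)\le C|y|$ near the origin, $I_b\to\infty$ as $b\to1^-$ by monotone
convergence. We change variables by $x=|t|\,y$. As $|y+\ee|\ge1$ on $H$,
\[
G_t=\frac{n-p}{p-1}\,I_b^{-1/\ps}\Big(\int_H|y+\ee|^q\,D_b^{-n}\Big)^{1/p}
\ge\frac{n-p}{p-1}\,I_b^{1/n}\to\infty\,.
\]
For every $\delta>0$, H\"older's inequality on $H\cap B_\delta$ gives
\[
\frac{M_t}{|t|}=I_b^{-(n-1)/n}\int_HD_b^{1-n}
\le|B_\delta|^{1/n}+I_b^{-(n-1)/n}\int_{H\setminus B_\delta}D_1^{1-n}\,.
\]
The last integral is finite, because $D_1\ge(1+|y|^2)^{q/2}-1$ on $H$ and $q(n-1)>n$.
We conclude by letting $t\to-\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop T}, every $T>0$ equals $T_t$ for exactly one $t$. By Theorems
\ref{thm ineq} and \ref{thm unique}, $g_t$ is then the unique minimizer up to
symmetries. It remains to translate the notation. We have $g_{-1}=U_{E,-1}$, so
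$T_{-1}=T_E$. For $t\ne-1$ let
\[
\tau=t\,|1-d^q|^{-1/q}\,,\qquad d=\max\{-t,0\}\,.
\]
Factoring $|1-d^q|$ out of \eqref{def g} shows that $g_t$ is a dilation of
$U_{S,\tau}$ if $t>-1$, and of $U_{BE,\tau}$ if $t<-1$. The map $t\mapsto\tau$ is an
increasing bijection from $(-1,\infty)$ onto $\R$, and a decreasing bijection from
$(-\infty,-1)$ onto itself. This proves (i), (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm shape}]
{\it Step 1: Special values and asymptotics.}
Functions with zero trace can be extended by zero, and functions in $C^\infty_c(\R^n)$
can be translated into $H$; thus $\Phi(0)=S$. Since $U_S$ is even in $x_1$,
$\Phi(T_0)=G_0=2^{1/\ps-1/p}S=2^{-1/n}S$. The behavior as $T\to\infty$ follows from
$\Phi(T_t)=G_t$ and Proposition \ref{prop T}.

\medskip

\noindent{\it Step 2: Differentiability, monotonicity and convexity.}
By Theorem \ref{thm ineq},
\[
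\Phi(T)\ge\Phi(T_t)-\frac t{Y_t}\Big(\frac{T^\ph}\ph-\frac{T_t^\ph}\ph\Big)
\qquad\forall T>0\,,\ t\in\R\,.
\]
So, as a function of $T^\ph/\ph$, $\Phi$ has a supporting line at each point, and the
slope $-t/Y_t$ of this line depends continuously on the point. Each difference
quotient lies between the slopes at its two endpoints. It follows that $-t/Y_t$ is
non-decreasing as a function of $T_t$, that $\Phi\in C^1(0,\infty)$, and that
\begin{equation}\label{derivative}
\Phi'(T_t)=-\frac t{Y_t}\,T_t^{\ph-1}\,.
\end{equation}
On $(0,T_0)$ we have $t>0$, so $\Phi'<0$. On $(T_0,\infty)$ we have $t<0$, and $\Phi'$
is the product of a positive non-decreasing function and of $T^{\ph-1}$. There $\Phi'$
is positive and strictly increasing.

\medskip

\noindent{\it Step 3: Concavity.}
Let $t>0$. The constant $c_t$ cancels in \eqref{derivative}, and the change of
variables $x=t\,y$ on $\pa H$ gives $(-\Phi'(T_t))^q=h(t)^{n/(n-1)}/J(t)$, where
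\[
h(t)=\int_{\pa H}\big(t^{-\beta}+t^{q-\beta}\,|y-\ee|^q\big)^{1-n}\,,\qquad
J(t)=\int_{\{x_1>-t\}}\frac{|x|^q\,dx}{(1+|x|^q)^n}\,,
\]
and $\beta=1+q/n=q-q/\ps$. Clearly $J$ is strictly increasing. Since $|y-\ee|\ge1$ on
$\pa H$, the expression in parentheses increases with $t$ as soon as
$t^q>\beta/(q-\beta)=\ps-1$. Hence $\Phi'(T_t)$ is strictly increasing in $t$ for
$t>t_*=(\ps-1)^{1/q}$. As $T_t$ is decreasing in $t$, $\Phi$ is strictly concave on
$(0,T_*)$, with $T_*=T_{t_*}<T_0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem iso}}\label{app}

We adapt the usual deduction of the isoperimetric inequality from \eqref{BM}. The
right-hand side of \eqref{iso} equals $\int_H(r|\nabla w|-t\,\pa_1w)$ and is
continuous on $W^{1,1}(H)$. By Fatou's lemma, the left-hand side is lower
semicontinuous under a.e. convergence. We may thus assume that $w$ is the restriction
to $H$ of a non-negative function in $C^1_c(\R^n)$.

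Let $w_\e(x)=\sup_{y\in K_r}w(x-\e y)$ and $E_\sigma=H\cap\{w>\sigma\}$. Since
$H+\e K_r\subset H$, we have $E_\sigma+\e K_r\subset H\cap\{w_\e>\sigma\}$. By
\eqref{BM},
\[
|H\cap\{w_\e>\sigma\}|\ge|E_\sigma|+n\,\e\,|K_r|^{1/n}|E_\sigma|^{1-1/n}
\qquad\forall\sigma>0\,,
\]
an inequality which is trivial when $E_\sigma$ is empty. Integrating in $\sigma$,
\[
n\,|K_r|^{1/n}\int_0^\infty|E_\sigma|^{1-1/n}\,d\sigma\le\int_H\frac{w_\e-w}\e\,.
\]
For $y\in K_r$ we have $|y-t\,\ee|<r$, and so
$-\nabla w\cdot y\le r|\nabla w|-t\,\pa_1w$. By Taylor's formula,
\[
\frac{w_\e-w}\e\le r\,|\nabla w|-t\,\pa_1w+o(1)\qquad\mbox{uniformly as $\e\to0^+$}\,.
\]
For $\e\le1$, the functions $w$ and $w_\e$ vanish outside a fixed compact set. Letting
$\e\to0^+$ we obtain \eqref{iso}.\qed

\end{document}
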